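\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
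\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Time-measurable coefficients and general boundary conditions]{Higher-order parabolic equations with time-measurable coefficients and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted $L_p(L_q)$-estimates and solvability for parabolic equations of order $2m$ on the half space, with general inhomogeneous boundary conditions and leading coefficients that are measurable in time and have small mean oscillation in space. The Lopatinskii--Shapiro condition is replaced by a dynamic version, which is also necessary when the coefficients depend on time only. The classical condition remains sufficient for $m=1$ and for boundary operators of Dirichlet type. For all other boundary operators whose symbols have no non-real common zero, including the Navier conditions, it is not sufficient. As a consequence we determine the boundary conditions for which the estimates hold for every strongly elliptic operator with time-measurable coefficients.
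\end{abstract}

\maketitle

\section{Introduction}

Mixed-norm estimates for linear parabolic problems are the usual starting point for treating quasilinear ones, and the less they ask of the coefficients, the more widely they apply. This paper is about the regularity in time that is needed for the problem
\begin{equation}\label{eq:P}
\begin{dcases}
u_t+(A+\lambda)u=f&\text{in }(-\infty,T)\times\R^d_+,\\
B_ju|_{x_1=0}=g_j&\text{on }(-\infty,T)\times\R^{d-1},\quad j=1,\dots,m.
\end{dcases}
\end{equation}
Here $A$ is a strongly elliptic scalar operator of order $2m$ with complex coefficients, and $B_j$ has order $m_j<2m$.

There are two lines of earlier work. In the PDE approach of Krylov \cite{Kr}, the leading coefficients need no regularity in $t$, and small mean oscillation in $x$ is enough. Dong and Kim proved this for higher-order systems with the Dirichlet condition \cite{DK11}, and later with mixed norms and Muckenhoupt weights \cite{DK18}. Time-measurable coefficients have also been treated for the Neumann and oblique derivative problems for real second-order equations \cite{DK18,KN}, and for the conormal problem in divergence form \cite{DZ}.

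The operator-theoretic approach covers all boundary conditions of Lopatinskii--Shapiro type, but it requires continuous leading coefficients. See Denk, Hieber, and Pr\"uss \cite{DHP03,DHP07} and, for power weights, Lindemulder \cite{Lin}. In the whole space, Gallarati and Veraar \cite{GV} adapted it to measurable dependence on time.

Dong and Gallarati joined the two approaches. In \cite[Theorem 3.4]{DG1} they proved $L_p(L_q)$-estimates for \eqref{eq:P} under the Lopatinskii--Shapiro condition when the leading coefficients of $A$ have small mean oscillation in \emph{both} $t$ and $x$. There the leading coefficients of $B_j$ are constant, and weights are allowed for homogeneous boundary data. In \cite{DG2} they admitted variable leading boundary coefficients that converge at infinity, with weights in time. To our knowledge these are the most general results on the coefficients of $A$. They leave the question whether the regularity in time can be dropped, as it can for the Dirichlet condition.

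The answer depends on the boundary operators. Our results can be summarized as follows.

\begin{theorem}\label{thm:intro}
Let $p,q\in(1,\infty)$, and let $v(t)$ be an $A_p$-weight and $w(x)$ an $A_q$-weight.

(i) Suppose that the leading coefficients of $A$ are measurable in $t$ and have small mean oscillation in $x$, and that the dynamic Lopatinskii--Shapiro condition holds after freezing them in $x$. Then, for large $\lambda$, problem \eqref{eq:P} has a unique solution, and it has maximal regularity in $L_p(v;L_q(w))$. When the coefficients of $A$ depend on $t$ only and those of $B_j$ are constant, the dynamic condition is necessary for the unweighted estimate.

(ii) The classical Lopatinskii--Shapiro condition, holding uniformly, suffices in (i) if $m=1$, or more generally if $B$ is of Dirichlet type. For any $B$, it suffices if the leading coefficients are locally close in mean to step functions of $t$ with a bounded number of jumps.

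(iii) Let $B$ be a constant system that is not of Dirichlet type. Suppose that its symbols have no non-real common zero, or that its orders are not consecutive. Then the estimate fails for some $A=A(t)$ that satisfies the classical condition uniformly in $t$.
\end{theorem}

The precise statements are Theorems \ref{thm:main}, \ref{thm:criteria}, and \ref{thm:rigid}. The case of no jumps in (ii) gives the parabolic half-space results of \cite{DG1,DG2}, now with inhomogeneous data for all weights $v,w$ and with no condition on $B$ at infinity. Part (iii) applies to fourth-order equations with the Navier conditions $u=\Delta u=0$, although these satisfy the classical condition for \emph{every} strongly elliptic operator. The counterexamples to maximal regularity in \cite{BMV,Nie} are of another kind: they concern divergence form operators with coefficients that depend on $x$, whereas ours are independent of $x$ and have a fixed domain. We do not treat systems or bounded domains. The classification in (ii) and (iii) leaves one exceptional class open; see Remark \ref{rem:exotic}.

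The mean oscillation estimates of \cite{DG1} rest on constant-coefficient theory and on differentiating the equation in $t$, and neither is available here. Instead we show that an $L_2$-inequality for a problem in one space variable implies weighted inequalities for that problem. A multiplier theorem then gives $L_s$-estimates in the half space, and a level set argument in the style of \cite{CP,Sh,AM} handles the dependence on $x$. From \cite{DG1} we take the idea of subtracting a polynomial that satisfies the boundary conditions, and from \cite{DK18,DG2} the use of extrapolation to reach $p\ne q$. The counterexamples use two mechanisms that are familiar for ordinary differential equations: fast switching between stable systems (see \cite{Lib}) and periodic perturbation of a marginally stable one.

Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:results} the assumptions and main results. Section \ref{sec:model} treats coefficients that depend on time only. The a priori estimate is proved in Section \ref{sec:apriori} and existence in Section \ref{sec:exist}. Section \ref{sec:criteria} verifies the dynamic condition, and Section \ref{sec:counter} constructs the counterexamples.

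\section{Preliminaries}\label{sec:prelim}

We write $x=(x_1,x')$, $D=-i(\partial_1,\dots,\partial_d)$, $I=(-\infty,T)$ with $T\in(-\infty,\infty]$, and $\Omega=I\times\R^d_+$. The main results are stated for $d\ge2$, but this section is also used with $d=1$.

\subsection{$A_p$-weights}
Let $Q_r(X)$ be the ball of radius $r$ for the metric
\[
\varrho((t,x),(s,y))=\max\{|x-y|,|t-s|^{1/2m}\},
\]
and put $Q_r^+(X)=Q_r(X)\cap(\R\times\R^d_+)$. A \emph{cylinder} is a set $Q_r(X)\cap\Omega$ with $X\in\overline\Omega$. The classes $A_q(\Omega)$ are defined with cylinders. We put $\av{F}_{s,Q}=(|Q|^{-1}\int_Q|F|^s)^{1/s}$, and $\cM_sF(X)$ is the supremum of these averages over the cylinders containing $X$.

The operator $\cM_1$ is bounded on $L_q(\Omega,\omega)$ for $\omega\in A_q(\Omega)$. It is also bounded on
\[
L_{p,q,v,w}=L_p(I,v;L_q(\R^d_+,w)),\qquad v\in A_p(I),\quad w\in A_q(\R^d_+);
\]
see \cite[Theorem 2.2 and Corollary 2.6]{DK18}. We use extrapolation, on $I$ and on $I\times\R_+$, in the following form.

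\begin{theorem}[{\cite[Theorem 2.5]{DK18}}]\label{thm:extra}
Let $p_0,p\in(1,\infty)$ and $\omega\in A_p$. There is $K_0$, depending only on $p_0$, $p$, $[\omega]_{A_p}$, and the underlying space, with the following property. If $\|F\|_{L_{p_0}(\tilde\omega)}\le C\|G\|_{L_{p_0}(\tilde\omega)}$ whenever $[\tilde\omega]_{A_{p_0}}\le K_0$, then $\|F\|_{L_p(\omega)}\le4C\|G\|_{L_p(\omega)}$.
\end{theorem}

The next lemma is a version of \cite[Theorem 3.1]{AM}.

\begin{lemma}\label{lem:level}
Let $1<p_0<q$ and $\omega\in A_{q/p_0}(\Omega)$. There is $p_1\in(q,\infty)$, depending only on $m,d,p_0,q,[\omega]_{A_{q/p_0}}$, such that the following holds. Let $F,G\ge0$, where $F\in L_q(\Omega,\omega)$ has bounded support. Suppose that on every cylinder $Q$ we have $F\le F_1+F_2$ with
\[
\av{F_1}_{p_0,Q}\le\inf_QG,\qquad \av{F_2}_{p_1,Q}\le N\big(\inf_Q\cM_{p_0}F+\inf_QG\big).
\]
Then $\|F\|_{L_q(\omega)}\le C\|G\|_{L_q(\omega)}$, where $C$ depends only on $N$ and the parameters above.
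\end{lemma}

\begin{proof}
Let $O_\sigma=\{\cM_{p_0}F>\sigma\}$. By Vitali's lemma there are disjoint cylinders $Q_i\subset O_\sigma$ such that the $5Q_i$ cover $O_\sigma$ and each meets its complement. For large $H$, we have $\cM_{p_0}(F1_{7Q_i})>H\sigma$ on $O_{H\sigma}\cap5Q_i$. If $G\le\gamma\sigma$ somewhere in $5Q_i$, with $\gamma\le1$, the hypothesis on $7Q_i$ and the weak type inequalities give
\[
|O_{H\sigma}\cap5Q_i|\le C(\gamma^{p_0}+H^{-p_1})|Q_i|.
\]
Since $\omega\in A_\infty$, there is $\theta>0$, independent of $p_1$, such that
\[
\omega(O_{H\sigma}\cap\{G\le\gamma\sigma\})\le C(\gamma^{p_0}+H^{-p_1})^\theta\omega(O_\sigma).
\]
Take $p_1>q/\theta$, then $H$ large and $\gamma$ small, so that the factor on the right is at most $H^{-q}/2$. Now integrate against $\sigma^{q-1}d\sigma$ and use $\|\cM_{p_0}F\|_{L_q(\omega)}<\infty$.
\end{proof}

\subsection{Function spaces and notation}
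Let $\LL$ be one of the spaces $L_q(\Omega,\omega)$ or $L_{p,q,v,w}$, with norm $\|\cdot\|$. For $\kappa>0$ put
\[
U_\kappa[u]=|u_t|+\sum_{|\alpha|\le2m}\kappa^{2m-|\alpha|}|D^\alpha u|,\qquad\|u\|_\kappa=\|U_\kappa[u]\|.
\]
Let $\WW$ be the space where this norm is finite. When $\LL=L_s$ we write $W_s$ and $\|u\|_{\kappa,s}$. For $0\le k<2m$ let $\YY^k=\{D_1^kh|_{x_1=0}:h\in\WW\}$, with the quotient norm
\[
|g|_{k,\kappa}=\inf\{\|h\|_\kappa:D_1^kh|_{x_1=0}=g\}.
\]
For $v=w=1$ this is the boundary space $F^{k'}_{p,q}(I;L_q)\cap L_p(I;B^{2mk'}_{q,q})$ of \cite{DHP07,DG1}, where $k'=1-\frac k{2m}-\frac1{2mq}$. The norms are equivalent for fixed $\kappa$.

We recall two standard facts on a parabolic cylinder or box $Q$ of size $r$. First, for $1\le s<\infty$ and $y\in W_s(Q)$ there is a polynomial $P(x)$ of degree less than $2m$ with
\begin{equation}\label{eq:poincare}
\av{D^k(y-P)}_{s,Q}\le Cr^{2m-k}\av{|y_t|+|D^{2m}y|}_{s,Q},\qquad k\le2m.
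\end{equation}
Second, if $k<2m$, then $D^k$ maps $W_s(Q)$ into $L_{s'}(Q)$ whenever
\begin{equation}\label{eq:step}
1<s\le s'<\infty,\qquad \vartheta:=(d+2m)(1/s-1/s')<1.
\end{equation}

\subsection{Traces}
For an integer $1\le l\le2m$, let $\|b\|_{(l)}$ be the sum of $\sup|D^\gamma b|$, $|\gamma|\le l$, and of the H\"older seminorm of $b$ in $t$ of exponent $l/2m$. The extension operators below are of the classical averaging type.

\begin{lemma}\label{lem:lift}
Let $|\beta|\le k<2m$ and $\kappa>0$.

(i) There is a linear operator $E=E_{k,\beta}$, independent of $\LL$, such that $\|Eh\|_\kappa\le C\|h\|_\kappa$ and
\[
D_1^jEh=\delta_{jk}\kappa^{k-|\beta|}D^\beta h\quad\text{on }\{x_1=0\},\qquad 0\le j<2m.
\]
In particular, $|D^\beta h|_{k,\kappa}\le C\kappa^{|\beta|-k}\|h\|_\kappa$. If $|\beta|<k$ and \eqref{eq:step} holds, then $\|Eh\|_{\kappa,s'}\le C\kappa^\vartheta\|h\|_{\kappa,s}$.

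(ii) For $\kappa\ge1$ and $b=b(t,x')$,
\[
|bg|_{k,\kappa}\le C\big(\|b\|_\infty+\kappa^{-1}\|b\|_{(2m-k)}\big)|g|_{k,\kappa}.
\]

(iii) Let $\kappa\ge1$ and $m_1<\dots<m_m<2m$. Let $B_j=\sum_{|\beta|\le m_j}b_{j\beta}D^\beta$, where $\|b_{j\beta}\|_{(2m-m_j)}\le K$ and $D_1^{m_j}$ has coefficient $1$. Given $g_j=D_1^{m_j}h_j|_{x_1=0}$, there is $h$ with $B_jh|_{x_1=0}=g_j$ and $\|h\|_\kappa\le C\sum_j\|h_j\|_\kappa$. The map $(h_j)\mapsto h$ is linear and independent of $\LL$. The traces of $D_1^lh$, $l<2m$, vanish outside the union of the supports of the $g_j$.
\end{lemma}

\begin{proof}
(i) Let $n=|\beta|$. Take $\phi\in C_0^\infty((0,1)\times(1,2)\times\{|y'|<1\})$ with $\int\phi(\sigma,y)y^\gamma\,d\sigma\,dy=\beta!\,\delta_{\gamma\beta}$ for $|\gamma|<2m$. Take a cutoff $\chi$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Put
\begin{gather*}
\tilde h(t,x)=\int\phi(\sigma,y)\,h(t-x_1^{2m}\sigma,x_1y_1,x'+x_1y')\,d\sigma\,dy,\\
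Eh=\frac{(i\kappa x_1)^{k-n}}{k!}\chi(\kappa x_1)\tilde h.
\end{gather*}
For smooth $h$ we have $\tilde h=x_1^n\partial^\beta h(t,0,x')+O(x_1^{2m})$, which gives the traces. The general case follows by approximation, once the bound is proved.

Fix $X$ with $\kappa x_1\le1$. Let $\Theta$ and $\Xi$ be the averages of $|h_t|+|D^{2m}h|$ and of $\sum_{j<2m}\kappa^{2m-j}|D^jh|$ over the box of size $x_1$ used in $\tilde h(X)$. Write $h=P+(h-P)$ by \eqref{eq:poincare}. We have $\tilde P=x_1^n\partial^\beta P(0,x')$, and in the remainder we differentiate the kernel. This gives $|\tilde h_t|\le C\Theta$ and
\begin{equation}\label{eq:tilde}
\kappa^{2m-|\alpha|}|D^\alpha\tilde h|\le C(\kappa x_1)^{2m-|\alpha|}\Theta+C(\kappa x_1)^{(n-|\alpha|)_+}\Xi,\qquad|\alpha|\le2m.
\end{equation}
Hence $U_\kappa[Eh]\le C\cM_1U_\kappa[h]$. If $n<k$, we get $U_\kappa[Eh]\le C(\kappa x_1\Theta+\Xi)$ on $\{\kappa x_1\le1\}$. Here $x_1\Theta$ is dominated by a convolution with $C\varrho^{1-d-2m}1_{\varrho\le2/\kappa}$. The $L_{s'}$-bound follows from Young's inequality for $\Theta$, and from the maximal and Sobolev inequalities for $\Xi$.

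(ii) Let $l=2m-k$, and let $\tilde b(t,x)$ be a parabolic mollification of $b$ at scale $x_1$. Subtracting the Taylor polynomial of $b$ in $x'$ of degree $l-1$, we find for $x_1\le1$ that
\[
|\tilde b|\le\|b\|_\infty,\qquad|D^\gamma\tilde b|\le C\|b\|_{(l)}x_1^{-(|\gamma|-l)_+},\qquad|\tilde b_t|\le C\|b\|_{(l)}x_1^{-k}.
\]
If $g=D_1^kh|_{x_1=0}$, then $H=\tilde bE_{k,ke_1}h$ satisfies $D_1^kH|_{x_1=0}=bg$. We apply Leibniz's rule and \eqref{eq:tilde} with $n=k$. Since $|\gamma|-l\le k-|\alpha|$ when $|\alpha|+|\gamma|\le2m$, every term in which $\tilde b$ is differentiated is at most $C\kappa^{-1}\|b\|_{(l)}\cM_1U_\kappa[h]$.

(iii) By (i) and (ii), choose successively $h^{(j)}$ whose only nonzero normal trace is $D_1^{m_j}h^{(j)}=g_j-\sum_{i<j}B_jh^{(i)}$. Then $B_ih^{(j)}=0$ for $i<j$, and $B_jh^{(j)}=D_1^{m_j}h^{(j)}$ on the boundary. Take $h=\sum_jh^{(j)}$.
\end{proof}

\section{Assumptions and main results}\label{sec:results}

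Let
\[
A=\sum_{|\alpha|\le2m}a_\alpha(t,x)D^\alpha,\qquad B_j=\sum_{|\beta|\le m_j}b_{j\beta}(t,x')D^\beta,
\]
with complex coefficients defined for all $t\in\R$. The principal parts are $A_\sharp$ and $B_\sharp=(B_{j,\sharp})$. We fix $\delta,K>0$ and $R_0\in(0,1]$, and always assume the following.

\smallskip
\noindent\textbf{(A)} The $a_\alpha$ are measurable, $|a_\alpha|\le K$, and $\re A_\sharp(t,x,\zeta)\ge\delta|\zeta|^{2m}$ for $\zeta\in\R^d$.

\smallskip
\noindent\textbf{(B)} We have $0\le m_1<\dots<m_m<2m$ and $\|b_{j\beta}\|_{(2m-m_j)}\le K$, and the coefficient of $D_1^{m_j}$ in $B_j$ is $1$.

\smallskip
The normalization in (B) costs nothing. At zero tangential frequency, the Lopatinskii--Shapiro condition says that the orders are distinct and that these coefficients do not vanish.

A \emph{model pair} $(\bar A,B)$ consists of principal parts only, where the coefficients of $\bar A$ depend only on $t$ and those of $B$ are constant. For $\xi\in\R^{d-1}$ we put
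\[
L_\xi=\partial_t+\bar A(t,D_1,\xi),\qquad B_{j,\xi}u=B_j(D_1,\xi)u|_{x_1=0}.
\]
A model pair with constant coefficients satisfies the classical condition \textbf{(LS)} if, for $\xi\ne0$ and $\re\lambda\ge0$, the only decaying solution of $\lambda\varphi+\bar A(D_1,\xi)\varphi=0$ on $\R_+$ with $B_{j,\xi}\varphi=0$ for all $j$ is zero. This is the weakest of the conditions (LS)$_\theta$ in \cite{DG1}, namely $\theta=\pi/2$. It is an open condition on the coefficients.

\begin{definition}
A model pair satisfies the dynamic Lopatinskii--Shapiro condition \textup{(DLS)}$_M$ if, for all $|\xi|\ge1/R_0$ and all $T$,
\begin{equation}\label{eq:DLS}
|\xi|^{2m}\|u\|_{L_2(I\times\R_+)}\le M\|L_\xi u\|_{L_2(I\times\R_+)}
\end{equation}
for every $u\in W_2(I\times\R_+)$ with $B_{j,\xi}u=0$, $j=1,\dots,m$.
\end{definition}

This is a stability condition for a problem in one space variable, and no derivative of $u$ appears on the left. For constant coefficients it follows from (LS), by Lemma \ref{lem:steps}.

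\begin{assumption}[$\rho$]\label{ass}
For every $X\in\R\times\overline{\R^d_+}$ and $r\le R_0$ there is an operator $\bar A=\sum_{|\alpha|=2m}\bar a_\alpha(t)D^\alpha$ that satisfies \textup{(A)} and
\begin{equation}\label{eq:osc}
\av{a_\alpha-\bar a_\alpha}_{1,Q_r^+(X)}\le\rho,\qquad|\alpha|=2m.
\end{equation}
If $X$ lies on $\{x_1=0\}$, then in addition $(\bar A,B_\sharp(X))$ satisfies \textup{(DLS)}$_M$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$, $v\in A_p(I)$, $w\in A_q(\R^d_+)$, and $\LL=L_{p,q,v,w}$.

(i) There are $\rho,C>0$, depending only on $m,d,\delta,K,M,p,q,[v]_{A_p},[w]_{A_q}$, and $\lambda_0\ge1$, depending also on $R_0$, such that the following holds under Assumption \ref{ass}. For $\lambda\ge\lambda_0$, $f\in\LL$, and $g_j\in\YY^{m_j}$, problem \eqref{eq:P} has a unique solution $u\in\WW$. With $\kappa=\lambda^{1/2m}$,
\begin{equation}\label{eq:main}
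\|u_t\|+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|\le C\|f\|+C\sum_{j=1}^m|g_j|_{m_j,\kappa}.
\end{equation}

(ii) Let $(A,B)$ be a model pair, $v=w=1$, and $T=\infty$. Suppose that for some $C,\lambda_0$ the estimate \eqref{eq:main} holds whenever $\lambda\ge\lambda_0$ and $u\in\WW$ satisfies \eqref{eq:P}. Then $(A,B)$ satisfies \textup{(DLS)}$_M$ for some $M$ and $R_0$.
\end{theorem}

By Lemma \ref{lem:lift}, the reverse of \eqref{eq:main} holds as well, so the dependence of the boundary norms on $\lambda$ is the correct one.

We next ask when (LS) is enough. Let $\cP_n$ be the space of complex polynomials in $\tau$ of degree at most $n$. For a constant homogeneous system $B$, put $V_\xi=\spn\{B_j(\cdot,\xi):1\le j\le m\}$.

\begin{definition}
The system $B$ is of \emph{Dirichlet type} if $V_\xi=B_1(\cdot,\xi)\cP_{m-1}$ for all $\xi\ne0$.
\end{definition}

This means that the boundary conditions are equivalent to $D_1^{j-1}B_1u=0$ for $j=1,\dots,m$. When $m=1$, every boundary operator is of Dirichlet type.

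\begin{theorem}\label{thm:criteria}
Suppose that the pairs $(A_\sharp(t,x),B_\sharp(t,x'))$, $x_1<R_0$, lie in a compact set $\cK$ of pairs satisfying \textup{(LS)}. Then the conclusion of Theorem \ref{thm:main}(i) holds in each of the following cases, with constants depending on $\cK$ and $N$ instead of $M$.

(i) The system $B_\sharp(X)$ is of Dirichlet type at every boundary point, and \eqref{eq:osc} holds for all $X=(t,x)$ and $r\le R_0$, where $\bar a_\alpha(s)$ is the average of $a_\alpha(s,\cdot)$ over $B_r(x)\cap\R^d_+$.

(ii) For all $X$ and $r\le R_0$, \eqref{eq:osc} holds with step functions $\bar a_\alpha(t)$ that have at most $N$ jumps in total.
\end{theorem}

The compactness of $\cK$ is the uniformity in (LS) on which the constants depend. Case (ii) with $N=0$ is the oscillation hypothesis of \cite{DG1,DG2}. With $N=1$ it allows, for example, the sum of a VMO function and a function of $t$ of bounded variation.

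\begin{theorem}\label{thm:rigid}
Let $B$ be a constant homogeneous system that is not of Dirichlet type. Suppose that either

(a) for every $\xi$, all common zeros of $B_1(\cdot,\xi),\dots,B_m(\cdot,\xi)$ are real, or

(b) the orders $m_1,\dots,m_m$ are not consecutive integers.

\noindent Then there is a model pair $(A(t),B)$, with values in a compact set of pairs satisfying \textup{(LS)}, for which the hypothesis of Theorem \ref{thm:main}(ii) fails for all $p,q\in(1,\infty)$.
\end{theorem}

For instance, among the systems whose symbols have no common zero for $\xi\ne0$, the Dirichlet condition is the only one for which regularity in time can be dropped from the theorem of \cite{DG1}.

\begin{corollary}\label{cor:universal}
Let $B$ be a constant homogeneous system. The estimate \eqref{eq:main} holds for large $\lambda$ for every strongly elliptic $A(t)$ with bounded measurable coefficients if and only if $B$ is of Dirichlet type and $B_1(\cdot,\xi)$ has only real zeros for every $\xi$.
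\end{corollary}

\section{Equations with coefficients depending only on time}\label{sec:model}

Let $(\bar A,B)$ be a model pair. In the first three lemmas all spaces are taken over $I\times\R_+$, and $\LL=L_2(\omega)$ with $\omega\in A_2$. We assume $\inf\omega>0$, so that $\LL\subset L_2$. The weighted bounds for $L_2$-solutions then extend to all $\omega\in A_2$, because $[\omega+\varepsilon]_{A_2}\le[\omega]_{A_2}+1$.

For $\lambda\ge0$ put $\kappa=(\lambda+|\xi|^{2m})^{1/2m}$ and
\[
\cT_{\xi,\lambda}u=\big((L_\xi+\lambda)u,B_{1,\xi}u,\dots,B_{m,\xi}u\big).
\]
We call $\cT_{\xi,\lambda}$ \emph{uniformly invertible} if it maps $\WW$ onto $\LL\times\prod_j\YY^{m_j}$ and
\[
\|u\|_\kappa\le C\|(L_\xi+\lambda)u\|+C\sum_j|B_{j,\xi}u|_{m_j,\kappa},
\]
with $C$ depending only on $m,d,\delta,K,[\omega]_{A_2}$, and on $M$ when it occurs. By scaling we may always take $\kappa=1$. By Lemma \ref{lem:lift}(iii) it then suffices to consider zero boundary data.

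\begin{lemma}\label{lem:large}
There is $\Lambda=\Lambda(m,d,\delta,K,[\omega]_{A_2})\ge1$ such that $\cT_{\xi,\lambda}$ is uniformly invertible if $\lambda>0$ and $\lambda\ge(\Lambda|\xi|)^{2m}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift}(i), $\cT_{\xi,\lambda}-\cT_{0,\lambda}$ has norm at most $C|\xi|/\kappa$. So we may take $\xi=0$ and $\lambda=1$. The equation is then $u_t+a_0(t)Hu+u=f$, where $\re a_0\ge\delta$ and $H=D_1^{2m}$ carries the conditions $D_1^{m_j}u(0)=0$.

For $\mu\notin(-\infty,0]$, the zeros of $\tau^{2m}+\mu$ in the upper half-plane are $\tau_k=\tau_0e^{i\pi k/m}$, $0\le k<m$. The determinant $\det(\tau_k^{m_j})$ is a power of $\tau_0$ times the Vandermonde determinant of the distinct numbers $e^{i\pi m_j/m}$. Hence the kernel of $(\mu+H)^{-1}$ is the whole-line kernel plus
\[
\sum_{k,l}c_{kl}\tau_0^{1-2m}e^{i(\tau_kx+\tau_ly)}
\]
with constants $c_{kl}$. We integrate $e^{\mu z}(\mu+H)^{-1}$ over the boundary of $\{|\arg\mu|<\pi-\varepsilon\}\cup\{|\mu|<1/|z|\}$. It follows that, for $\re z\ge(\delta/K)|z|$, the kernel of $e^{-zH}$ is $G=\Gamma(z,x-y)+G'(z,x,y)$, where $\Gamma$ is the whole-line kernel and
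\begin{equation}\label{eq:kernel}
|\partial_z^i\partial_x^k\partial_y^lG'|\le C|z|^{-i-\frac{k+l+1}{2m}}\exp\big(-c(x+y)|z|^{-1/2m}\big).
\end{equation}
The same bound holds for $\Gamma$ with $|x-y|$ in place of $x+y$.

Put $z(t,s)=\int_s^ta_0$. For $f\in C_0^\infty$, a solution is
\[
u(t)=\int_{-\infty}^te^{-(t-s)}e^{-z(t,s)H}f(s)\,ds.
\]
Differentiating $e^{-(t-s)}e^{-z(t,s)H}u(s)$ in $s$ shows that every solution in $W_2$ is given by this formula. For $k<2m$, \eqref{eq:kernel} gives $|D_1^ku|\le C\cM_1f$.

The map $f\mapsto D_1^{2m}u$ is bounded on $L_2$. For the part coming from $\Gamma$, use Plancherel's theorem in $x$ and Young's inequality in $t$. For the part coming from $G'$, Young's inequality in $t$ leaves the Hilbert kernel $C/(x+y)$. Since $z(t,s)$ is Lipschitz in both variables, \eqref{eq:kernel} also shows that the kernel of this map is a standard Calder\'on--Zygmund kernel for the metric $\varrho$. Such operators are bounded on $L_2(\omega)$ for $\omega\in A_2$; see \cite{AV}. The equation then gives the bound for $u_t$.
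\end{proof}

Let $\Lambda_0$ be the value of $\Lambda$ for $\omega=1$. Applying the lemma with the parameter $(\Lambda_0\kappa)^{2m}$, we obtain for $\omega=1$ and all $(\xi,\lambda)\ne0$ that
\begin{equation}\label{eq:garding}
\|u\|_\kappa\le C\big(\|(L_\xi+\lambda)u\|+\kappa^{2m}\|u\|\big)\qquad\text{if }B_{j,\xi}u=0\text{ for all }j.
\end{equation}

\begin{lemma}\label{lem:L2}
Fix $\xi\ne0$ and let $\omega=1$.

(i) The inequality \eqref{eq:DLS} holds for all $T$ if and only if it holds for $T=\infty$ with $L_\xi+\mu$ in place of $L_\xi$, for every $\mu\ge0$. In that case it holds for all $T$ and all $\mu\ge0$.

(ii) In that case $\cT_{\xi,\lambda}$ is uniformly invertible for all $\lambda\ge0$. Moreover, \eqref{eq:DLS} persists, with a constant $M'(m,d,\delta,K,M)$, if the coefficients of $B$ are changed by at most $c(m,d,\delta,K,M)>0$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:DLS} holds for all $T$, and let $\mu>0$ and $T_0<\infty$. Apply its square to $e^{\mu t}u$, and integrate over $T\le T_0$ against the measure $2\mu e^{-2\mu T}dT+e^{-2\mu T_0}\delta_{T_0}$. The result is \eqref{eq:DLS} for $L_\xi+\mu$ on $(-\infty,T_0)$, and we may let $T_0\to\infty$. Together with Lemma \ref{lem:large} for large $\mu$ and \eqref{eq:garding}, this gives the a priori estimate in (ii). Solvability follows by the method of continuity in $\mu$. The last claim in (ii) follows from the estimate with $\lambda=0$ and Lemma \ref{lem:lift}(i).

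Conversely, suppose that the inequality holds on $\R$ for all $\mu\ge0$. The method of continuity gives $L_\xi^{-1}$ on $\R$. It can also be run in the subspace of functions vanishing for $t<T$. Indeed, for large $\mu$ this subspace is preserved by $(L_\xi+\mu)^{-1}$, by the uniqueness in Lemma \ref{lem:large}. So $L_\xi^{-1}$ preserves it too. Extend $u$ evenly across $t=T$. Then $u=L_\xi^{-1}(1_{t<T}L_\xi u)$ on $I$, and \eqref{eq:DLS} follows.
\end{proof}

\begin{lemma}\label{lem:weights}
If $\cT_{\xi,\lambda}$ is uniformly invertible for $\omega=1$, then it is uniformly invertible for every $\omega\in A_2$.
\end{lemma}

\begin{proof}
Let $\kappa=1$, and let $S=(L_\xi+\lambda)^{-1}$ on $L_2$ with zero boundary data. Divide $I\times\R_+$ into unit squares $J$. Choose $\phi_J=\phi_1(t)+\phi_2(x_1)$ with bounded derivatives, with $\phi_2$ constant on $[0,1]$, and differing by $O(1)$ from the $\ell_1$-distance to $J$. Multiplication by $e^{-\varepsilon\phi_J}$ preserves the boundary conditions, and its commutator with $L_\xi$ is $O(\varepsilon)$. Thus $\|e^{-\varepsilon\phi_J}Sg\|_{1,2}\le C\|e^{-\varepsilon\phi_J}g\|_{L_2}$ for a small fixed $\varepsilon$.

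In one space dimension we have the embeddings
\begin{equation}\label{eq:embed}
W_2(J)\subset L_\infty(J),\qquad W_1(J)\subset L_\infty(L_1)\cap L_1(L_\infty)\subset L_2(J).
\end{equation}
Also, $\int_J\omega^{-1}\le C/\omega(J)$. For $g\in\WW$ we therefore get
\[
\sup_J|Sg|^2\le C\sum_{J'}e^{-c\dist(J,J')}\frac1{\omega(J')}\int_{J'}U_1[g]^2\,\omega.
\]
By doubling, $\omega(J)/\omega(J')$ grows at most polynomially in $\dist(J,J')$. Hence $\|Sg\|\le C\|g\|_1$.

Let $\mu=\Lambda^{2m}$ and $R=(L_\xi+\mu)^{-1}$, which maps $\LL$ to $\WW$ by Lemma \ref{lem:large}. The identity $S=R+(\mu-\lambda)SR$ shows that $S$ is bounded on $\LL$. Then $S=R+(\mu-\lambda)RS$ shows that it maps $\LL$ to $\WW$.
\end{proof}

We return to $\Omega$, and put $\lambda_1=(\Lambda_0/R_0)^{2m}$.

\begin{proposition}\label{prop:model}
Assume \textup{(DLS)}$_M$, and let $s\in(1,\infty)$ and $\lambda\ge\lambda_1$. For $f\in L_s(\Omega)$ there is a unique $u\in W_s$ with $(\partial_t+\bar A+\lambda)u=f$ and $Bu=0$ on the boundary. It satisfies
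\[
\|u\|_{\lambda^{1/2m},s}\le C(m,d,\delta,K,M,s)\|f\|_{L_s}.
\]
If also $f\in L_{s'}$, the solutions for $s$ and $s'$ coincide.
\end{proposition}

\begin{proof}
By the three lemmas above, $\cT_{\xi,\lambda}$ is uniformly invertible for every $\xi$ and every $\omega\in A_2$. Plancherel's theorem in $x'$ settles the case $s=2$.

The operator $\cT_{\xi,\lambda}$ is a polynomial in $\xi$. By Lemma \ref{lem:lift}(i), its derivative of order $\gamma$ has norm at most $C\kappa^{-|\gamma|}$, where $\kappa^{2m}=\lambda+|\xi|^{2m}$. The same is therefore true of its inverse. Let $S(\xi)$ be the solution operator for zero boundary data, and let $\mathfrak m(\xi)$ be one of
\[
\partial_tS(\xi),\qquad\lambda^{1-|\alpha|/2m}\xi^{\alpha'}D_1^{\alpha_1}S(\xi)\quad(|\alpha|\le2m).
\]
For each $\gamma$, the operators $\kappa^{|\gamma|}\partial_\xi^\gamma\mathfrak m(\xi)$ are bounded on every $L_2(I\times\R_+,\omega)$, uniformly in $\xi$. Theorem \ref{thm:extra}, applied to square functions, shows that they form an $R$-bounded family on $L_s(I\times\R_+)$.

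The operator-valued Mikhlin theorem \cite[Theorem 3.25]{DHP03} states that a smooth symbol $\mathfrak m$ with $\{|\xi|^{|\gamma|}\partial^\gamma\mathfrak m(\xi):\xi\ne0,\ \gamma\in\{0,1\}^{d-1}\}$ $R$-bounded on such a space is an $L_s$-multiplier. So the $L_2$-solution satisfies the asserted estimate when $f\in L_2\cap L_s$. This gives existence and consistency.

For uniqueness, it suffices to approximate any $u\in W_s$ with $Bu=0$ by functions in $W_s\cap W_2$ with the same property. Lemma \ref{lem:lift} gives a linear operator $\mathcal E$, bounded on both spaces, with $B\mathcal Ey=By$ on the boundary. If smooth compactly supported $u_n$ tend to $u$, then $u_n-\mathcal Eu_n\to u-\mathcal Eu$. All traces of $\mathcal Eu$ vanish, so $\mathcal Eu$ is a limit of smooth functions supported away from $\{x_1=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply \eqref{eq:main} to $\eta(x'/n)e^{i\xi\cdot x'}u(t,x_1)$, where $\eta\in C_0^\infty$ and $B_{j,\xi}u=0$, and let $n\to\infty$. By Lemma \ref{lem:lift}(i), the terms containing derivatives of $\eta$ disappear. For $|\xi|^{2m}\ge C\lambda_0$ we can absorb $\lambda_0u$. After scaling to $|\xi|=1$, we obtain
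\begin{equation}\label{eq:pq}
\|U_1[u]\|_{L_p(L_q)}\le C\|(L_\xi+\mu)u\|_{L_p(L_q)}\qquad(\mu\ge0)
\end{equation}
on $\R\times\R_+$. By Lemma \ref{lem:L2}(i), it remains to prove $\|u\|_{L_2}\le C\|(L_\xi+\mu)u\|_{L_2}$.

Let $r=\max\{p,q,2\}$. By Lemma \ref{lem:large} and Theorem \ref{thm:extra}, there is $\mu_0\ge\Lambda_0^{2m}$ such that $R=(L_\xi+\mu_0)^{-1}$ maps $L_2\cap L_r$ into $W_2\cap W_r$. By Lemma \ref{lem:large} we need only consider $\mu\le\mu_0$.

Let $u\in W_2$ satisfy the boundary conditions, and put $g=R(L_\xi+\mu)u$ and $z=u-g$. Then
\[
z=(\mu_0-\mu)Ru\in W_r,\qquad(L_\xi+\mu)z=(\mu_0-\mu)g,
\]
where we used $u\in L_2\cap L_\infty$. We may therefore apply \eqref{eq:pq} to $e^{-\varepsilon\phi_J}z$, with $\phi_J$ as in Lemma \ref{lem:weights}. By \eqref{eq:embed},
\[
\|z\|_{L_2(J)}\le C\sum_{J'}e^{-c\dist(J,J')}\|g\|_{W_2(J')}.
\]
Hence $\|u\|_{L_2}\le C\|g\|_{W_2}\le C\|(L_\xi+\mu)u\|_{L_2}$.
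\end{proof}

\section{$L_p(L_q)$-estimates}\label{sec:apriori}

From now on $\kappa=\lambda^{1/2m}$. For the Dirichlet operators $D_1^{j-1}$, the energy inequality gives (DLS)$_{1/\delta}$ for every $\bar A$. We use these operators in place of $B$ on cylinders that do not reach the boundary.

\begin{lemma}\label{lem:RH}
Let $(\bar A,B)$ satisfy \textup{(DLS)}$_M$, and let $\lambda\ge\lambda_1$ and $1<s<s'<\infty$. Let $Q=Q_{2r}(X)\cap\Omega$, where $X\in\overline\Omega$ and either $x_1=0$ or $x_1\ge2r$. Let $y\in W_s(Q)$ solve $(\partial_t+\bar A+\lambda)y=0$ in $Q$, with $By=0$ on the lateral boundary if $x_1=0$. Then
\[
\av{U_\kappa[y]}_{s',Q_r(X)\cap\Omega}\le C(m,d,\delta,K,M,s,s')\av{U_\kappa[y]}_{s,Q}.
\]
\end{lemma}

\begin{proof}
By scaling, $r=1$. Iterating on nested cylinders, we may assume \eqref{eq:step}. We treat $x_1=0$; in the other case the boundary terms are absent. Put $N=\|U_\kappa[y]\|_{L_s(Q)}$ and $\hat\kappa=\max\{\kappa,1\}$.

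If $\kappa\ge1$, let $P=0$. If $\kappa<1$, let $P_0$ be given by \eqref{eq:poincare}. On the boundary we have $B_jP_0=B_j(P_0-y)$. By the trace inequality, this polynomial in $x'$, of degree less than $2m-m_j$, has coefficients bounded by $CN$. Solving a triangular system, we find $P_1=\sum_jx_1^{m_j}\pi_j(x')$ of degree less than $2m$, with coefficients bounded by $CN$, such that $BP_1=BP_0$ on the boundary. Put $P=P_0-P_1$.

In both cases $y_0=y-P$ satisfies the boundary conditions, and
\[
\|U_{\hat\kappa}[y_0]\|_{L_s(Q)}+\sup_QU_\kappa[P]\le CN.
\]
Let $\eta$ be a cutoff for $Q_1(X)$ in $Q_2(X)$. Then
\[
(\partial_t+\bar A+\hat\kappa^{2m})(\eta y_0)=[\partial_t+\bar A,\eta]y_0+(\hat\kappa^{2m}-\lambda)\eta y_0-\lambda\eta P.
\]
By the Sobolev embedding, the right-hand side has $L_{s'}$-norm at most $CN$.

On the boundary, $B_j(\eta y_0)=\sum_{|\beta|<m_j}D^\beta(\eta_{j\beta}y_0)$, where the $\eta_{j\beta}$ are combinations of derivatives of $\eta$. Lemma \ref{lem:lift}(i) and (iii) give $h\in W_s\cap W_{s'}$ with the same boundary data as $\eta y_0$ and $\|h\|_{\hat\kappa,s'}\le C\hat\kappa^{\vartheta-1}N\le CN$. Proposition \ref{prop:model}, applied to $\eta y_0-h$, yields $\|\eta y_0\|_{\hat\kappa,s'}\le CN$.
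\end{proof}

\begin{lemma}\label{lem:local}
Let $\LL=L_q(\Omega,\omega)$ with $\omega\in A_q(\Omega)$. There are $\rho,C>0$, depending only on $m,d,\delta,K,M,q,[\omega]_{A_q}$, and $R_1>0$, depending also on $R_0$, such that the following holds under Assumption \ref{ass}. Let $X_0\in\overline\Omega$, and let $B^0$ be $B_\sharp$ frozen at the projection of $X_0$ onto $\{x_1=0\}$. If $\lambda\ge\lambda_1$, and $u\in\WW$ is supported in $Q_{R_1}(X_0)$ and satisfies $B^0u=0$ on the boundary, then
\[
\|u\|_\kappa\le C\|(\partial_t+A_\sharp+\lambda)u\|.
\]
\end{lemma}

\begin{proof}
Choose $1<p_0<p_2<q$ with $\omega\in A_{q/p_2}$, so that $u\in W_{p_2}$. Let $p_1$ be given by Lemma \ref{lem:level}. Put $\theta=1/p_0-1/p_2$, $F=U_\kappa[u]$, and $f=(\partial_t+A_\sharp+\lambda)u$. We verify the hypothesis of that lemma with
\[
G=C(\cM_{p_0}f+\rho^\theta\cM_{p_2}F).
\]

Fix $R_2\le R_0/6$ so small that, within distance $2R_2$, the coefficients of $B_\sharp$ vary by at most the constant $c$ of Lemma \ref{lem:L2}(ii). Put $R_1=\rho^{1/(d+2m)}R_2$. Let $Q=Q_r(Y)\cap\Omega$ meet the support of $u$. If $r\ge R_2$, take $F_1=F$ and $F_2=0$. H\"older's inequality gives $\av F_{p_0,Q}\le C\rho^\theta\av F_{p_2,Q}$.

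Let $r<R_2$. If $y_1\ge2r$, put $Q^*=Q_{2r}(Y)\cap\Omega$. Otherwise put $Q^*=Q_{6r}(X)\cap\Omega$, where $X$ is the projection of $Y$. Let $\bar A$ be given for $Q^*$ by Assumption \ref{ass}. In the second case $(\bar A,B^0)$ satisfies (DLS)$_{M'}$ by the choice of $R_2$. By Proposition \ref{prop:model} we solve
\[
(\partial_t+\bar A+\lambda)z=1_{Q^*}\big(f+(\bar A-A_\sharp)u\big)
\]
in $W_{p_0}$, with the Dirichlet conditions in the first case and with $B^0z=0$ in the second. By \eqref{eq:osc} and H\"older's inequality,
\[
\av{U_\kappa[z]}_{p_0,Q^*}\le C\av f_{p_0,Q^*}+C\rho^\theta\av F_{p_2,Q^*}.
\]
Lemma \ref{lem:RH} applies to $u-z$ and gives
\[
\av{U_\kappa[u-z]}_{p_1,Q}\le C\av F_{p_0,Q^*}+C\av{U_\kappa[z]}_{p_0,Q^*}.
\]
So we can take $F_1=U_\kappa[z]$ and $F_2=U_\kappa[u-z]$. Lemma \ref{lem:level} now yields $\|F\|\le C\|f\|+C\rho^\theta\|F\|$, and we take $\rho$ small.
\end{proof}

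\begin{proof}[Proof of the estimate \eqref{eq:main}]
By Lemma \ref{lem:lift}(iii), we may assume $g_j=0$.

\emph{Step 1.} Let $\LL=L_q(\Omega,\omega)$, $R\le R_1$, and $\kappa\ge1/R$. Take a partition of unity $\eta_i$ subordinate to $Q_{R/4}(X_i)$. Take cutoffs $\tilde\eta_i$ for $Q_{R/2}(X_i)$ in $Q_R(X_i)$, with bounded overlap. Let $B^i$ be $B_\sharp$ frozen at the projection of $X_i$. On the boundary,
\[
B^i_j(\eta_iu)=\tilde\eta_i(B^i_j-B_{j,\sharp})(\eta_iu)-(B_j-B_{j,\sharp})(\eta_iu)+[B_j,\eta_i](\tilde\eta_iu).
\]
The coefficients of the first term are $O(R)$, and the other terms have order less than $m_j$. By Lemma \ref{lem:lift} there is $h_i$ with $B^ih_i=B^i(\eta_iu)$ on the boundary and
\[
\|h_i\|_\kappa\le(CR+C_R\kappa^{-1})\|\tilde\eta_iu\|_\kappa.
\]
The traces of $h_i$ vanish outside the support of $\eta_i$, so $\tilde\eta_ih_i$ has the same traces. Lemma \ref{lem:local}, applied to $\eta_iu-\tilde\eta_ih_i$, gives
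\[
\|\eta_iu\|_\kappa\le C\|\eta_if\|+(CR+C_R\kappa^{-1})\|\tilde\eta_iu\|_\kappa.
\]
The last term includes the commutator with $\eta_i$ and the lower-order part of $A$. We sum the $q$th powers, take $R$ small, and then take $\kappa$ large. This proves $\|u\|_\kappa\le C\|f\|$.

\emph{Step 2.} Now let $\LL=L_{p,q,v,w}$. Put $\Phi(t)=\|U_\kappa[u](t)\|_{L_q(w)}$ and $\Psi(t)=\|f(t)\|_{L_q(w)}$. We apply Step 1 to the weights $\tilde v(t)w(x)$ with $[\tilde v]_{A_q}\le K_0$, where $K_0$ comes from Theorem \ref{thm:extra}. For every $\varepsilon>0$,
\[
\|\Phi\|_{L_q(\tilde v)}\le C\|\Psi+\varepsilon\Phi\|_{L_q(\tilde v)},
\]
since this is trivial when the left-hand side is infinite. We extrapolate to $L_p(v)$ and let $\varepsilon\to0$.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

The class (DLS) is not convex, as Example \ref{ex:real} shows. So the path in the method of continuity has to be chosen with care. Let $\Delta'=(D_2^2+\dots+D_d^2)^m$, $A^0=D_1^{2m}+\Delta'$, and $B^0=(D_1^{m_j})_j$. We may assume that $A^0$ satisfies (A). Put $s_0=\Lambda_0^{2m}$, and follow the two paths
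\begin{gather*}
(A+s\Delta',B),\qquad0\le s\le s_0,\\
\big((1-\theta)A+\theta A^0+s_0\Delta',\ (1-\theta)B+\theta B^0\big),\qquad0\le\theta\le1.
\end{gather*}
Assumption \ref{ass} holds along both, with the same $\rho$ and with controlled $K$ and $M$. On the first path this follows from Lemma \ref{lem:L2}(i) with $\mu=s|\xi|^{2m}$. On the second it follows from Lemma \ref{lem:large} with $\lambda=s_0|\xi|^{2m}$. Thus \eqref{eq:main} holds uniformly along the paths, after adjusting $\rho$ and $\lambda_0$.

It remains to solve the problem at the endpoint, where the operator is $D_1^{2m}+(1+s_0)\Delta'$ and the boundary system is $B^0$. By Lemma \ref{lem:lift}(iii), the a priori estimate, and density, we may take $g_j=0$ and $f\in C_0^\infty(\Omega)$. A solution is given by the kernel
\[
e^{-\lambda t}G(t,x_1,y_1)\Gamma'(t,x'-y'),
\]
where $G$ is as in Lemma \ref{lem:large} and $\Gamma'$ is the kernel of $e^{-t(1+s_0)\Delta'}$. Derivatives in $t$ and $x'$ can be moved onto $f$. By \eqref{eq:kernel}, up to $2m-1$ normal derivatives of the kernel are integrable, and $D_1^{2m}u$ is given by the equation. Hence $U_\kappa[u]$ is bounded and decays faster than any power. Since Muckenhoupt weights have polynomial growth, $u\in\WW$. This completes the proof of Theorem \ref{thm:main}.

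\section{Verification of the dynamic condition}\label{sec:criteria}

In this section we scale to $|\xi|=1$ and write $D=D_1$, $a(t,\tau)=\bar A(t,\tau,\xi)$, and $f=L_\xi u$. All norms are unweighted.

\begin{lemma}\label{lem:steps}
Let $\bar A(t)$ be a step function with at most $N$ jumps. If the pairs $(\bar A(t),B)$ lie in a compact set $\cK$ of pairs satisfying \textup{(LS)}, then \textup{(DLS)}$_M$ holds with $M=M(\cK,N)$.
\end{lemma}

\begin{proof}
For a constant pair we have the classical resolvent estimate $\|\varphi\|\le C\|(\lambda+a(D))\varphi\|$ for $\re\lambda\ge0$ and $\varphi$ satisfying the boundary conditions; see \cite[Sections 6 and 7]{DHP03}. It is uniform on $\cK$. Plancherel's theorem in $t$ and Lemma \ref{lem:L2} give the case $N=0$, together with $\|u\|_1\le C\|f\|$.

Let $t_i<t_{i+1}$ be consecutive jumps, or let $t_i$ be the last jump before $T$ and $t_{i+1}=T$. Apply the constant-coefficient estimate on $(-\infty,t_{i+1})$ to $1_{t>t_i}(u(t)-u(2t_i-t))$. This bounds the $W_2$-norm of $u$ up to time $t_{i+1}$ by $C\|f\|$ plus $C$ times its $W_2$-norm up to time $t_i$. Induction finishes the proof.
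\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $B$ be of Dirichlet type. Suppose that $\re\bar A(t,z,\xi)\ge c>0$ whenever $|\xi|=1$, $B_1(z,\xi)=0$, and $\im z\ge-c$. Then \textup{(DLS)}$_M$ holds with $M=M(m,d,\delta,K,c)$.
\end{lemma}

\begin{proof}
Write $Q(\tau)=B_1(\tau,\xi)=\prod_{l=1}^n(\tau-z_l)$, where $n\le m$. The function $y=Q(D)u$ lies in $L_2(I;H_0^m)$ and solves $y_t+a(t,D)y=Q(D)f\in L_2(I;H^{-m})$. The energy inequality gives $\|y\|\le C\|f\|$.

To recover $u$, let $Ju(x)=\int_0^1\zeta(\sigma)u(x+\varepsilon\sigma)\,d\sigma$, where $\zeta\in C_0^\infty(0,1)$ and $\int\zeta=1$. This smoothing operator commutes with $D$ on $\R_+$. Put $u_i=\prod_{l>i}(D-z_l)Ju$, so that $u_0=Jy$, $u_n=Ju$, and $(D-z_i)u_i=u_{i-1}$. We claim that
\[
\|u_i\|_{L_2(I;H^k)}\le C_{k,\varepsilon}\|f\|\qquad\text{for all }i,k.
\]
This is clear for $i=0$. If $\im z_i<-c$, then $\|u_i\|_{H^k}\le c^{-1}\|u_{i-1}\|_{H^k}$. Otherwise, write $a(t,\tau)=a(t,z_i)+a_1(t,\tau)(\tau-z_i)$. Then
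\[
\partial_tu_i+a(t,z_i)u_i=\prod_{l>i}(D-z_l)Jf-a_1(t,D)u_{i-1}.
\]
This is an ordinary differential equation in $t$ with $\re a(t,z_i)\ge c$, and the claim follows by induction.

Finally, by \eqref{eq:garding},
\[
\|u\|\le\|Ju\|+C\varepsilon\|Du\|\le C_\varepsilon\|f\|+C\varepsilon\|u\|,
\]
and we take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
Let $\cK'$ be a compact neighborhood of $\cK$ consisting of pairs that satisfy (LS). After decreasing $R_0$, we have $(A_\sharp(Y),B_\sharp(X))\in\cK'$ for every boundary point $X$ and every $Y\in Q^+_{R_0}(X)$. We verify Assumption \ref{ass}.

(i) There is $c>0$ such that the hypothesis of Lemma \ref{lem:dirichlet} holds for every pair in $\cK'$ whose boundary system is of Dirichlet type. Otherwise, by compactness, some such pair has a zero $z$ of $B_1(\cdot,\xi)$ with $\im z\ge0$ and $\re A(z,\xi)\le0$. If $z$ is real, this contradicts ellipticity. If $\im z>0$, then $e^{izx_1}$ violates (LS) with $\lambda=-A(z,\xi)$.

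The hypothesis of that lemma is convex in $A$, so it passes to spatial averages. We extend these averages periodically outside the time interval of the cylinder.

(ii) On each piece of the cylinder between two jumps, replace the value of the step function by a value of $A_\sharp$ whose distance to it is at most the average distance on that piece. This multiplies $\rho$ by at most a fixed constant, and Lemma \ref{lem:steps} applies.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Let $V\subset\cP_{2m-1}$ be spanned by monic polynomials $p_j$ of degrees $m_1<\dots<m_m$. Its boundary conditions are $p(D)u(0)=0$ for $p\in V$, where $D=D_1$. The symmetric polynomial
\[
F(\tau_1,\dots,\tau_m)=\det(p_i(\tau_j))\Big/\prod_{j<l}(\tau_l-\tau_j)
\]
vanishes exactly when some nonzero solution of $\prod_j(D-\tau_j)\varphi=0$ satisfies these conditions.

Let $\cC$ be the open convex cone of $a\in\cP_{2m}$ with $\re a\ge c(1+\tau^2)^m$ on $\R$ for some $c>0$. Each $a\in\cC$ has $m$ zeros $\tau^\pm(a)$ in each open half-plane $\C_\pm$. The function $\Phi(a)=F(\tau^+(a))F(\tau^-(a))$ is holomorphic on $\cC$. Put
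\[
\cL=\{a\in\cC:\Phi(a+\lambda)\ne0\text{ for }\re\lambda\ge0\}.
\]
For $V=V_\xi$, the relation $A(\cdot,\xi)\in\cL$ is (LS) at the two frequencies $\pm\xi$. The Vandermonde computation in Lemma \ref{lem:large} shows that $\Phi(a+\lambda)\ne0$ when $a+\lambda\in\cC$ and $|\lambda|$ is large, locally uniformly in $a$ and the $p_j$. In particular, membership in $\cL$ is an open condition on $a$ and the $p_j$.

Call $V$ \emph{unstable} if there is a compact set $\cK\subset\cL$ with the following property, possibly after the reflection $\tau\mapsto-\tau$ of $V$ and $\cK$. There is no $M$ such that
\begin{equation}\label{eq:unif}
\|u\|_{L_2((-\infty,0)\times\R_+)}\le M\|u_t+a(t,D)u\|_{L_2((-\infty,0)\times\R_+)}
\end{equation}
for all measurable $a:\R\to\cK$ and all $u\in W_2$ satisfying the boundary conditions.

\begin{proposition}\label{prop:unstable}
Suppose that all common zeros of $V$ are real, and that $V$ is not of the form $Q\cP_{m-1}$. Then $V$ is unstable. So is every space obtained by a sufficiently small change of the lower-order coefficients of the $p_j$.
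\end{proposition}

We distinguish two cases.

\subsection{The case where $F$ has a zero in $\C_+^m\cup\C_-^m$}\label{sub:one}
\emph{Step 1.} We find $a_1,a_2\in\cL$ such that $\Phi(\frac12(a_1+a_2)+\lambda)=0$ for some $\lambda$ with $\re\lambda>0$.

If $F(\tau_1,\dots,\tau_m)=0$ is such a zero, then $a_*=\prod_j(\tau-\tau_j)(\tau-\bar\tau_j)$ lies in $\cC$ and $\Phi(a_*)=0$. Put
\[
\sigma(a)=\max\{\re\lambda:a+\lambda\in\cC,\ \Phi(a+\lambda)=0\}.
\]
Adding a nonnegative constant to $a_*$, we may assume $\sigma(a_*)=0$. For a suitable small $\varepsilon$ and $a$ near $a_*$, the zeros of $\Phi(a+\lambda)$ in $\re\lambda>-\varepsilon$ are the roots of a monic polynomial in $\lambda$ with holomorphic coefficients. Hence, on some open ball $\mathcal U$ close to $a_*$, they are given by holomorphic functions $\lambda_i(a)$ that are distinct at each point. After shrinking the ball, $\sigma=\re\lambda_1$ there.

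Suppose that $\sigma$ is not convex on $\mathcal U$. Take $a_1,a_2\in\mathcal U$ that violate midpoint convexity, and add to each $a_i$ a constant slightly larger than $\sigma(a_i)$. The resulting polynomials have the required properties.

It remains to exclude that $\sigma$ is convex. A convex pluriharmonic function is affine, so in that case $\lambda_1=-\ell$ with $\ell$ complex affine. For $c$ near $1$ we have $\lambda_1(ca)=c\lambda_1(a)$, and for small $c$ we have $\lambda_1(a+c)=\lambda_1(a)-c$. Therefore $\ell$ is linear and $\ell(1)=1$.

Fix $a_0\in\mathcal U$. Near $b_0=a_0+\lambda_1(a_0)$, the zero set of $\Phi$ is the hyperplane $H=\{\ell=0\}$. One factor of $\Phi$ vanishes identically on this piece of $H$, say $F(\tau^+(b))$. Write $b=b^+b^-$, where $b^+$ is monic and has the zeros $\tau^+(b)$. For $b\in H$ near $b_0$, a small change of $b^-$ in $\cP_m$ preserves the equation $F(\tau^+)=0$. So $\ell(b^+\cP_m)=0$.

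The map $b\mapsto b^+$ is a submersion onto the monic polynomials of degree $m$. Hence these $b^+$ fill a set of dimension at least $m-1$, and they span a subspace of $\cP_m$ of dimension at least $m$. Thus the bilinear form $\ell(pq)$ on $\cP_m$ has rank one. Since $\ell(1)=1$, we get $\ell(\tau^{i+j})=\ell(\tau^i)\ell(\tau^j)$ for $i,j\le m$. So $\ell$ is evaluation at a point $z$.

Now $b_0^+(z)=\ell(b_0^+)=0$, so $z\in\C_+$. Moving the other zeros of $b_0^+$ keeps us in $H$. Therefore $F(z,\tau_2,\dots,\tau_m)$ vanishes on an open set, and hence identically. This means that $z$ is a common zero of $V$, a contradiction.

The properties of $a_1,a_2$ persist under small changes of the $p_j$, by Hurwitz's theorem.

\emph{Step 2.} Put $\bar a=\frac12(a_1+a_2)$. After a reflection if necessary, there is a solution $y=e^{\lambda t}\varphi(x)\ne0$ of $y_t+\bar a(D)y=0$ that satisfies the boundary conditions, with $\re\lambda>0$ and $\varphi$ decaying. Let $a^{(n)}(t)$ alternate between $a_1$ and $a_2$ on intervals of length $1/n$. Suppose that \eqref{eq:unif} holds for $\cK=\{a_1,a_2\}$. By translation it holds on every half-line.

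Let $\zeta$ vanish for $t<-N-1$ and equal $1$ for $t>-N$. By Lemma \ref{lem:L2}, the problems $(\partial_t+a^{(n)}(t,D))z_n=\zeta'y$ have solutions that are bounded in $W_2$ and vanish for $t<-N-1$. A subsequence converges weakly in $W_2$ and strongly in $L_{2,\mathrm{loc}}$. The coefficients do not depend on $x$ and converge weakly to those of $\bar a$. So the limit $z$ solves $z_t+\bar a(D)z=\zeta'y$.

Lemma \ref{lem:large}, applied to $e^{-\mu t}(z-\zeta y)$ with $\mu$ large, gives $z=\zeta y$. Hence $\|\zeta y\|\le M\|\zeta'y\|$, which is false for large $N$.

\subsection{The case where $F$ has no zero in $\C_+^m\cup\C_-^m$}
Now $\cL=\cC$. We construct a marginally stable operator and make it unstable by a periodic perturbation.

\emph{Step 1: a real zero of $F$.} Let $Q$ be the greatest common divisor of $V$. The space $V/Q$ has no common zero and differs from $\cP_{m-1}$. So for generic $p\in V$ the quotient $p/Q$ has maximal degree $n\ge m$, and its zeros are simple and are not zeros of $Q$. These zeros determine $p$ up to a factor, and therefore some $m-1$ of them already do.

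Consequently, these properties hold on a nonempty Zariski open set of points $(k_2,\dots,k_m)$ for the polynomial $p_0\in V$ given by the determinant $\det(p_i(\tau),p_i(k_2),\dots,p_i(k_m))$. We choose such a point with real coordinates. Let $k_1$ be a further zero of $p_0/Q$. Then $F(k_1,\dots,k_m)=0$ and $F(\cdot,k_2,\dots,k_m)\not\equiv0$. The number $k_1$ is real. Otherwise we could move $k_2,\dots,k_m$ slightly into its half-plane and obtain a zero of $F$ in $\C_+^m\cup\C_-^m$.

The $k_j$ are distinct simple zeros of $p_0$. There is a unique relation
\[
\sum_jc_jp(k_j)=0\quad(p\in V),\qquad c_1=1.
\]
Since $k_1$ is not a common zero, $c_j\ne0$ for some $j\ge2$. The function $\varphi=\sum_jc_je^{ik_jx}$ satisfies the boundary conditions.

\emph{Step 2: the marginal operator.} Put $\Pi=\prod_j(\tau-k_j)$ and, for $\gamma_j>0$,
\[
a=\Pi^2\Big(1+i\sum_j\frac{\gamma_j}{\tau-k_j}\Big)=\Pi a^-.
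\]
Then $\re a=\Pi^2$ on $\R$, and all zeros of $a^-$ lie in $\C_-$. Also $a(D)\varphi=0$ and $a'(k_j)=i\gamma_j\Pi'(k_j)^2$. Put
\[
\nu_j=\frac{c_jp_0'(k_j)}{a'(k_j)},\qquad\nu=\sum_j\nu_j,\qquad\theta_j=\Big(\frac{\Pi'(k_j)}{a'(k_j)}\Big)^2.
\]
Choose $\gamma_2,\dots,\gamma_m$ with $\nu_2+\dots+\nu_m\ne0$. As $\gamma_1\to0$, both $\nu_1$ and $\theta_1$ tend to infinity. So we can fix $\gamma_1$ such that
\begin{equation}\label{eq:nonzero}
\nu\ne0,\qquad\sum_j\nu_j(\theta_1-\theta_j)\ne0.
\end{equation}

For real $\varpi\ne0$, the polynomial $i\varpi+a$ has no real zero, and it has $m$ zeros $\tau_j$ in $\C_+$. Since $F\ne0$ there, there is a unique decaying solution $\chi_\varpi$ of $(i\varpi+a(D))\chi_\varpi=0$ with $p(D)\chi_\varpi(0)=p(k_1)$ for all $p\in V$. We claim that
\begin{equation}\label{eq:chi}
(p_0\Pi^2)(D)\chi_\varpi(0)\ne0\qquad\text{for small }\varpi>0.
\end{equation}
Indeed, $\tau_j=k_j-i\varpi/a'(k_j)+O(\varpi^2)$. Write $\chi_\varpi=\sum_jx_je^{i\tau_jx}$, and divide the boundary condition for $p_0$ by $-i\varpi$. The resulting linear system for $(x_j)$ has an invertible limit as $\varpi\to0$, because $\nu\ne0$. We obtain $x_j\to\delta_{j1}-\nu_1c_j/\nu$. Hence
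\[
\sum_jx_jp_0(\tau_j)\Pi(\tau_j)^2=(-i\varpi)^3\Big(\frac{\nu_1}\nu\sum_j\nu_j(\theta_1-\theta_j)+o(1)\Big),
\]
and \eqref{eq:chi} follows from \eqref{eq:nonzero}. We fix such a $\varpi$.

\emph{Step 3: the perturbation.} Choose $\varepsilon>0$ such that the zeros in $\C_-$ of all the polynomials $in\varpi+a$, $n\in\Z$, have imaginary part less than $-2\varepsilon$. Let $\mathbb T=\R/(2\pi/\varpi)\Z$. Consider $\partial_t+a(D)$, with the boundary conditions, as an operator from $e^{\varepsilon x}W_2(\mathbb T\times\R_+)$ to $e^{\varepsilon x}L_2(\mathbb T\times\R_+)$.

On the $n$th Fourier mode in $t$, the symbol $in\varpi+a$ has $m$ zeros on each side of the line $\im\tau=-\varepsilon$. So the operator on this mode has index zero. It is invertible for $n\ne0$, with the usual parameter-elliptic bounds as $|n|\to\infty$. For $n=0$ its kernel is spanned by $\varphi$.

For $g\in e^{\varepsilon x}L_2(\R_+)$, put $\ell(g)=(p_0/\Pi)(D)y(0)$, where $y\in e^{\varepsilon x}H^m$ is the unique solution of $a^-(D)y=g$. Then
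\begin{equation}\label{eq:ell}
\ell(a(D)z)=p_0(D)z(0)\quad(z\in e^{\varepsilon x}H^{2m}),\qquad\ell(\varphi)=\nu\ne0.
\end{equation}
Thus $\ell$, applied to the time average, annihilates the range, and zero is an algebraically simple eigenvalue.

Let $\psi\in\cP_{m-1}$ be real, with $\psi(k_j)=\delta_{j1}$. For $\sigma\in\C$ put
\[
b(t,\tau)=b_+e^{i\varpi t}+b_-e^{-i\varpi t},\qquad b_+=i\psi,\qquad b_-=i\psi+\sigma\Pi^2.
\]
By the implicit function theorem, the problem
\[
(\partial_t+a(D)+sb(t,D)+\lambda)u=0,
\]
with the boundary conditions, has a periodic solution $u=\varphi+su_1+\cdots$, $\lambda=\lambda(s)$, analytic for small $s$. Since $b$ has mean zero, $\lambda(s)=\lambda_2s^2+O(s^3)$.

We have $b_\pm(D)\varphi=ie^{ik_1x}$. Hence, up to a multiple of $\varphi$,
\[
u_1=u_+e^{i\varpi t}+u_-e^{-i\varpi t},\qquad u_\pm=\pm\varpi^{-1}(\chi_{\pm\varpi}-e^{ik_1x}).
\]
These functions do not depend on $\sigma$. Averaging the terms of order $s^2$ in $t$ and applying $\ell$, we get
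\[
\nu\lambda_2=-\ell\big(b_-(D)u_++b_+(D)u_-\big).
\]
By \eqref{eq:ell} and $a(D)\chi_\varpi=-i\varpi\chi_\varpi$, it follows that
\[
\lambda_2=\lambda_2|_{\sigma=0}+\frac{\sigma}{i\varpi^2\nu}\,(p_0\Pi^2)(D)\chi_\varpi(0).
\]
By \eqref{eq:chi} we can choose $\sigma$ with $\re\lambda_2>0$. We then fix a small $s>0$ with $\re\lambda(s)>0$ and $s|\sigma|<1/2$, and write $\lambda=\lambda(s)$.

\emph{Step 4: conclusion.} We show that $u\in W_2(\mathbb T\times\R_+)$. Multiply $u$ by a cutoff that vanishes near $x=0$ and equals $1$ for $x\ge1$. The Fourier transform in $x$ of the product, taken on $\im\tau=-\varepsilon$, is a periodic solution of
\[
\partial_t\hat u+(\lambda+a(\tau)+sb(t,\tau))\hat u=\hat h,
\]
where $h\in L_2$ has compact support in $x$. The time average of the coefficient is $\lambda+a(\tau)$. Since $\lambda$ is small and $\re\lambda>0$, this average avoids $i\varpi\Z$ in the strip $-\varepsilon\le\im\tau\le0$. So the periodic solution is holomorphic in that strip, and its $L_2(\mathbb T)$-norm is at most $C(1+|\tau|)^{-2m}\|\hat h(\cdot,\tau)\|_{L_2(\mathbb T)}$. Shifting the contour to the real axis proves the assertion.

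Let $c=\re\lambda/2$ and $\tilde a=a+sb+c$. Since $\psi$ is real, $\re\tilde a\ge\Pi^2/2+c$ on $\R$. So the values of $\tilde a$ form a compact subset of $\cC=\cL$. The nonzero function $y=e^{(\lambda-c)t}u$ belongs to $W_2((-\infty,0)\times\R_+)$ and solves $y_t+\tilde a(t,D)y=0$. Thus \eqref{eq:unif} fails.

The simple eigenvalue $\lambda$ depends continuously on the $p_j$, and $\cL$ is open. So the same $\tilde a$ works after a small change of the $p_j$. This proves Proposition \ref{prop:unstable}.

\subsection{Proofs of Theorem \ref{thm:rigid} and Corollary \ref{cor:universal}}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In case (a), Proposition \ref{prop:unstable} shows that $V_{\xi_0}$ is unstable for some $\xi_0\ne0$. In case (b) it applies to $V_0=\spn\{\tau^{m_j}\}$, so $V_{\xi_0}$ is unstable for small $\xi_0\ne0$. Replacing $\xi_0$ by $-\xi_0$ if necessary, we may assume that no reflection is needed. Let $\cK$ be the corresponding compact set.

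Put $e(\xi)=\xi\cdot\xi_0/|\xi_0|^2$. For $a\in\cK$ define the strongly elliptic symbol
\[
A_a(\tau,\xi)=e(\xi)^{2m}a\big(\tau/e(\xi)\big)+s_1|\xi-e(\xi)\xi_0|^{2m},\qquad s_1\ge1.
\]
For $s_1=1$, (LS) holds at all $\xi$ in a conic neighborhood of $\pm\xi_0$, uniformly in $a\in\cK$. Increasing $s_1$ adds a nonnegative number to $\lambda$. This preserves (LS) in that neighborhood, and for large $s_1$ it gives (LS) at all other $\xi$. So the pairs $(A_a,B)$ form a compact set of pairs satisfying (LS).

For each $n$, choose $a_n:\R\to\cK$ and $u_n$ that violate \eqref{eq:unif} with $M=n$. By a cutoff we may assume that $u_n$ vanishes for $t<-T_n$. Take $\kappa_n\ge n$ with $\kappa_n^{-2m}T_n<2^{-n-1}$. Put
\[
A(t)=A_{a_n(\kappa_n^{2m}(t-2^{-n}))}\qquad\text{for }2^{-n-1}<t\le2^{-n},
\]
and let $A(t)$ be one fixed $A_a$ for all other $t$. By scaling, the best constant in \eqref{eq:DLS} at $\xi=\kappa_n\xi_0$ and $T=2^{-n}$ is at least $n|\xi_0|^{2m}$. Hence (DLS)$_M$ fails for all $M$ and $R_0$, and Theorem \ref{thm:main}(ii) finishes the proof.
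\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Sufficiency follows from Lemma \ref{lem:dirichlet} and Theorem \ref{thm:main}(i), because ellipticity gives the hypothesis of that lemma at real zeros.

For necessity, suppose first that some $V_{\xi_0}$ has a non-real common zero $z$. Changing the sign of $\xi_0$, we may assume $\im z>0$. Take $A=A_a$ as above, with $a=(\tau-z)^m(\tau-\bar z)^m$. The functions $\eta(t/n)e^{izx_1}$ and their rescalings violate \eqref{eq:DLS} at all frequencies $\kappa\xi_0$, $\kappa>0$. So the estimate fails by Theorem \ref{thm:main}(ii). If all common zeros are real, Theorem \ref{thm:rigid}(a) shows that $B$ must be of Dirichlet type.
\end{proof}

\begin{example}
For the Navier conditions, $V_\xi=\spn\{1,\tau^2\}$ and $F=\tau_1+\tau_2$. So (LS) holds for every strongly elliptic $A$ of order four. Nevertheless, Theorem \ref{thm:rigid} applies.
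\end{example}

\begin{example}\label{ex:real}
The failure can occur with real coefficients that take only two values. Let $m=d=2$, $B_1=D_1^2+D_2^2$, and $B_2=D_1^3$. For $a=\tau^4+c\tau^2+e$, we have $F(\tau^\pm(a+\lambda))=y^2-y-c$, where $y=\sqrt{e+\lambda}$ is the principal root. Hence
\[
A_1=D_1^4+\tfrac54D_2^4,\qquad A_2=D_1^4+6D_1^2D_2^2+\tfrac{37}4D_2^4
\]
both satisfy (LS): in each case the only zero is $\lambda=-1/4$. For $\frac23A_1+\frac13A_2$ there is a zero at $\lambda=1/12$. So Step 2 of Section \ref{sub:one} applies, with the time fractions $2/3$ and $1/3$.
\end{example}

\begin{remark}\label{rem:exotic}
Theorems \ref{thm:criteria} and \ref{thm:rigid} do not decide whether (LS) is sufficient when $B$ is not of Dirichlet type, has consecutive orders, and has a non-real common zero. We do not have a classification in this case. The following example shows that it cannot simply be added to Theorem \ref{thm:rigid}.

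Let $m=3$, with the conditions $\partial_1\Delta u=\Delta^2u=\partial_1\Delta^2u=0$. They are not of Dirichlet type. For $|\xi|=1$ the common zeros are $\pm i$, so uniform (LS) forces $\re a(t,i)\ge c>0$. Put $y=(D^2+1)u$ and $z=(D^2+1)y$. Then $Dy(0)=0$ and $z\in H_0^2$. Extend $z$ by zero, and let $y_0=(D^2+1)^{-1}z$ on $\R$. Then $y=y_0+y_0(0)e^{-x}$ on $\R_+$. Pairing the equation for $y$ with $z$, and using the unitary Fourier transform, we get
\[
\frac12\frac d{dt}\|y\|_{H^1}^2+\int_\R\frac{\re a(t,\tau)}{1+\tau^2}|\hat z|^2\,d\tau+2\re a(t,i)|y_0(0)|^2=\re\big(f,(D^2+1)z\big).
\]
Hence $\|y\|\le C\|f\|$. The second part of the proof of Lemma \ref{lem:dirichlet}, with $Q=\tau^2+1$, now gives (DLS) for arbitrary measurable dependence on time.
\end{remark}

\end{document}
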